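\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Con}{\operatorname{Con}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{re}[theo]{Remark}

\subjclass{14 R 99, 58 K 15, 03 E 15, 03 D 35}

\title[Topological classification of polynomial mappings]{The topological classification of polynomial mappings has maximal complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Two mappings are topologically equivalent if they differ by homeomorphisms of the source and of the target. By a theorem of Jelonek, the proper polynomial mappings $\C^n\to\C^m$ of bounded degree fall into finitely many classes. We determine the complexity of the classification without properness, for large $n$ and $m$. We construct a one-parameter algebraic family of cubic mappings $f_t:\C^n\to\C^m$ and attach to every compact metric space $X$, in a Borel way, a number $t(X)$ such that $f_{t(X)}$ and $f_{t(X')}$ are topologically equivalent exactly when $X$ and $X'$ are homeomorphic. Thus topological equivalence of polynomial mappings of bounded degree is a complete orbit equivalence relation. It is not Borel, and it has no classification by real numbers or by countable structures. For cubic mappings with integer coefficients, in fixed large dimensions, the equivalence problem is $\Sigma^1_1$-complete.
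\end{abstract}

\maketitle

\section{Introduction}

Continuous mappings $f,g:\C^n\to\C^m$ are \emph{topologically equivalent}, written $f\sim g$, if $\Psi\circ f=g\circ\Phi$ for some homeomorphisms $\Phi$ of $\C^n$ and $\Psi$ of $\C^m$. Denote by $P(n,m,k)$ the space of polynomial mappings $\C^n\to\C^m$ of degree at most $k$. The problem of classifying its members up to topological equivalence goes back to R.~Thom \cite{thom}. The number of classes is finite if $m=1$, as conjectured by Thom and proved by T.~Fukuda \cite{fuk}. It is also finite if $n=2$, by the work of K.~Aoki and H.~Noguchi \cite{a-n} and of C.~Sabbah \cite{sab}. Z.~Jelonek \cite{jel} proved that, in all dimensions, the proper members of an algebraic family have finitely many topological types. In the other direction, Thom found a continuous modulus for real mappings, and I.~Nakai \cite{nak} found moduli in $P(n,m,k)$ for all $n,m,k\ge3$.

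A modulus does not by itself prevent a classification: elliptic curves are classified by one. How to classify the mappings in $P(n,m,k)$ has remained open, and it is the leading question of the recent survey of B.~El Hilany \cite{elh}. To our knowledge it has not even been excluded that finitely many numerical invariants suffice.

In this paper we show that for $k\ge 3$ and all large $n,m$ the problem is as complicated as a classification by a Polish group can be. \emph{There are an algebraic family $f_t\in P(n,m,3)$, $t\in\C$, and a Borel function $X\mapsto t(X)$ on the space of compact metric spaces, such that}
$$f_{t(X)}\sim f_{t(X')}\iff X\text{ \emph{and} }X'\text{ \emph{are homeomorphic}}$$
(Theorem \ref{main}). J.~Zielinski \cite{zie} proved that homeomorphism of compact metric spaces is a complete orbit equivalence relation, so the same is true of topological equivalence on $P(n,m,k)$. In particular the equivalent pairs do not form a Borel set, and no Borel system of numbers, groups, graphs or other countable structures is a complete invariant. For suitable $n,m$ all the $f_t$ are generically injective, so the finiteness theorem of \cite{jel} fails in the strongest way already for mappings of topological degree one. We also prove that \emph{topological equivalence of cubic mappings $\C^n\to\C^m$ with integer coefficients is a $\Sigma^1_1$-complete problem}, for fixed large $n,m$ (Theorem \ref{arith}). So it is undecidable, even with an oracle for the truth of all statements of first-order arithmetic.

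Results which exclude a classification are known in dynamics, for instance those of M.~Foreman, D.~Rudolph and B.~Weiss \cite{frw}, B.~Peng \cite{peng} and N.~Goncharuk \cite{gon}. In our setting a mapping cannot be modified locally, and an entire compact space has to be stored in one coefficient.

The argument has three parts. In Section 2 we consider the set $S$ of parameters for which an orbit of a polynomial automorphism $H$ hits a prescribed point at a prescribed time. We build a polynomial mapping whose topological type records the position of $S$ and nothing else. As in the examples of Thom and Nakai, the information is carried by a contracted fiber. The main point is to construct equivalences; we use equivariant flows, which we cut off very close to this fiber. In Section 3 we encode a compact space by a sequence of finite sets, in a way which tolerates small errors and superfluous distant points. In Section 4 we write down one automorphism $H$ of $\C^{23}$ which produces all these sequences. It contains a horseshoe, which reads the digits of $t$, and a linear recursion, which turns them into polynomials with almost prescribed roots. Section 5 treats integer coefficients.

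The main theorem holds for real mappings as well (Corollary \ref{real}). We have not tried to make $n$ and $m$ small, and we leave open the cases of quadratic mappings and of germs.

\begin{re}
We use the terminology of \cite{gao}. An equivalence relation $E$ is \emph{Borel reducible} to $E'$ if there is a Borel mapping $\varphi$ with $xEy\iff\varphi(x)E'\varphi(y)$. An \emph{orbit equivalence relation} is one given by a Borel action of a Polish group. A relation is a \emph{complete} orbit equivalence relation if it is Borel reducible to an orbit equivalence relation and all orbit equivalence relations are Borel reducible to it. Compact metric spaces are represented by the non-empty closed subsets of the Hilbert cube $Q$, with the Hausdorff metric. The sign $\cong$ means homeomorphism.
\end{re}

\section{Hitting set}

\begin{defi}
A \emph{system} consists of complex affine spaces $Y,N,W$, a polynomial automorphism $H$ of $W$ and a polynomial mapping $\theta=(\theta_1,\dots,\theta_\varrho):N\to\C^\varrho$. A \emph{marking} is a pair $\ba=(a,b)$ of polynomial mappings $Y\times N\to W$. If $\theta(\nu)\in\Z^\varrho$, put
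$$S_\nu(\ba)=\{y\in Y:\ H^{\theta_1(\nu)}(a(y,\nu))=b(y,\nu)\},$$
and otherwise put $S_\nu(\ba)=\emptyset$. The \emph{hitting set} is $S(\ba)=\bigcup_{\nu\in N}S_\nu(\ba)$. We write $S_\infty(\ba)=\overline{S(\ba)}\setminus S(\ba)$, where the closure is Euclidean.
\end{defi}

\begin{defi}
The \emph{trivial extension} of type $(i,j,k)$ of a mapping $F$ is the mapping $(p,\xi,\zeta)\mapsto(F(p),\xi,0)$, where $\xi\in\R^i$, $\zeta\in\R^j$ and $0\in\R^k$.
\end{defi}

The next lemma is due to V.~Klee \cite{klee}.

\begin{lem}\label{klee}
Let $\Psi:Z\to Z'$ be a homeomorphism between closed subsets of $\R^p$. Then some homeomorphism of $\R^p\times\R^p$ takes $(z,0)$ to $(\Psi(z),0)$ for all $z\in Z$.
\end{lem}

\begin{proof}
Extend $\Psi$ and $\Psi^{-1}$ to continuous mappings $u,v:\R^p\to\R^p$. Apply first $(x,y)\mapsto(x,y+u(x))$ and then $(x,y)\mapsto(y,x-v(y))$.
\end{proof}

\begin{theo}\label{hit}
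Fix a system and a number $d$. To the markings $\ba$ of degree at most $d$ one can attach generically injective polynomial mappings $F_\ba$, of bounded degree and between two fixed affine spaces, with the following properties.

{\rm a)} If a homeomorphism $h:Y\to Y$ takes $S_\nu(\ba)$ onto $S_\nu(\ba')$ for every $\nu$, then $F_\ba\sim F_{\ba'}$.

{\rm b)} If $S(\ba)$ and $S(\ba')$ are countable, and $F_\ba$ and $F_{\ba'}$ have topologically equivalent trivial extensions of the same type, then $S_\infty(\ba)\cong S_\infty(\ba')$.

The coefficients of $F_\ba$ are polynomials in those of $\ba$. These polynomials are defined over $\Q$ if the system is.
\end{theo}

\begin{proof}
1) \emph{The mapping.} Append to $\theta$ a constant component $1$, so that $\varrho\ge2$ and $|\theta|\ge1$. Replace $W$ by $W\times\C$, $H$ by $H\times{\rm id}$, and $a,b$ by $(a,0),(b,0)$. Call the new coordinate $\eta$. These changes do not affect the sets $S_\nu$.

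The group $\Gamma=\Z^\varrho$ acts on $X=N\times\C^\varrho\times W$ by
$$\gamma(\nu,\tau,w)=(\nu,\tau+\gamma,H^{\gamma_1}(w)).$$
Let $g_0={\rm id}$ and let $g_1,\dots,g_\varrho$ be the standard generators. Put
$$A(y,\nu)=(\nu,0,a(y,\nu)),\qquad B(y,\nu)=(\nu,\theta(\nu),b(y,\nu)).$$
Then $y\in S_\nu(\ba)$ if and only if $B(y,\nu)\in\Gamma A(y,\nu)$. For $x=(\nu,\tau,w)$ let
$$E(y,x)=(x-A(y,\nu))\otimes(x-B(y,\nu)).$$
This tensor vanishes exactly when $x=A(y,\nu)$ or $x=B(y,\nu)$.

Enlarge $d$ so that it also bounds the degrees of $\theta$ and of all $g_i^{\pm1}$, and fix an odd number $D>2d(2d+2)$. Take new variables $s=(s_0,\dots,s_\varrho)$ and $r$. Let $F(y,s,r,x)$ have the following components, where $i\ne j$:
\begin{gather}
y,\quad \sigma=\textstyle\sum_i s_i,\quad s_is_j,\quad s_i^2s_j,\quad rs_i,\quad r^2,\quad r^2\nu;\label{c1}\\
r^{2d+2}x;\label{c2}\\
\textstyle\sum_i s_i^Dg_i(x),\quad s_i^Ds_j\,g_i(x);\label{c3}\\
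r^DE(y,x).\label{c4}
\end{gather}
Finally let $F_\ba=(F,0)$, with as many zeros as $F$ has components.

\medskip
2) \emph{The fibers.} The value of $F$ shows whether $r=0$, whether $s=0$, and whether $s$ lies on a coordinate axis. Denote the basis vectors by $\be_i$. The non-empty fibers are as follows.
\begin{itemize}
\item[(i)] For every $y$, the set $\{(y,0,0)\}\times X$ is a fiber. We call it \emph{big}.
\item[(ii)] For $\sigma\ne0$, the points $(y,\sigma\be_i,0,g_i^{-1}(x))$, $0\le i\le\varrho$, form a fiber with $\varrho+1\ge3$ points.
\item[(iii)] For $r\ne0$ and $E(y,x)=0$, the two points $(y,0,\pm r,x)$ form a fiber.
\item[(iv)] Every other fiber is a single point.
\end{itemize}
Indeed, if some $s_is_j\ne0$, then (\ref{c1}) determines $s$ and $r$, and (\ref{c3}) determines $x$. If $s\ne0$ lies on an axis and $r\ne0$, then (\ref{c1}) determines $r$ and $s$, and (\ref{c2}) determines $x$. If $s=0$ and $r\ne0$, then $r^2$ and $x$ are determined, and (\ref{c4}) gives the sign of $r$ unless $E=0$. The remaining cases are (i) and (ii). In particular $F$ is generically injective.

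We can now prove b). The closure of the union of the fibers (iii) meets the big fiber over $y$ in a set with two connected components, $A(y,N)$ and $B(y,N)$. The closure of the set of pairs of points lying in a common fiber (ii) induces on this big fiber the relation ``$g_i(x)=g_j(x')$ for some $i,j$''. The equivalence relation which it generates has the $\Gamma$-orbits as classes. Finally, $y\in S(\ba)$ if and only if some orbit meets both components.

This description of $S(\ba)$ is purely topological. It applies also to a trivial extension of type $(i,j,k)$. There the fibers are multiplied by $\R^j$, and the four kinds are still distinguished by dimension and number of components. An equivalence of the extensions therefore induces a homeomorphism $\Psi$ of $Y\times\R^i$, the set of values with a big fiber, which takes $S(\ba)\times\R^i$ onto $S(\ba')\times\R^i$. Since $S(\ba')$ is countable and $\R^i$ is connected, the first component of $\Psi(y,\xi)$ is independent of $\xi$ for $y\in S(\ba)$. By continuity this holds for $y\in\overline{S(\ba)}$. The same is true of $\Psi^{-1}$. We get a homeomorphism $\overline{S(\ba)}\to\overline{S(\ba')}$ taking $S(\ba)$ onto $S(\ba')$, and b) follows.

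\medskip
3) \emph{Two equivariant flows.} The rest of the proof is devoted to a). A prime on $a,b,F$ refers to $\ba'$. For $q=(y,\nu)$ put $a^*(q)=a'(h(y),\nu)$ and $b^*(q)=b'(h(y),\nu)$, and let $A^*(q),B^*(q)$ be the corresponding points of $X$. By assumption
\begin{equation}\label{same}
B(q)\in\Gamma A(q)\iff B^*(q)\in\Gamma A^*(q).
\end{equation}
Fix a smooth function $\beta:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[1/3,\infty)$. The vector fields below are defined on $X$, depend on the parameter $y$, and point in the direction of $W$. Their flows thus preserve $\nu$ and $\tau$.

Let $v^1$ be the sum of all $\Gamma$-translates of the field $\beta(|\tau|)(a^*(q)-a(q))$. The translates have disjoint, locally finite supports. The time-one map of $v^1$ commutes with $\Gamma$, preserves $\eta$ and takes $A$ to $A^*$. It takes $B$ to a point $B^\circ=(\nu,\theta(\nu),b^\circ(q))$, where $b^\circ$ is continuous. By (\ref{same}), if one of the points $B^\circ,B^*$ lies in $\Gamma A^*$, then so does the other. In this case $B^\circ=B^*$, because they have the same coordinate $\tau$.

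Let $\ell(q)=|b^*(q)-b^\circ(q)|$ and $U=\{q:\ell(q)>0\}$. For $0\le\lambda\le1$ put
$$b_\lambda=(1-\lambda)b^\circ+\lambda b^*+\lambda(1-\lambda)\ell\,\be_\eta,\qquad B_\lambda=(\nu,\theta(\nu),b_\lambda).$$
For $q\in U$ the path $B_\lambda$ misses $\Gamma A^*(q)$. We have just seen this for its ends, and at the other points $\eta\ne0$. The set $\{(q,x):x\in\Gamma A^*(q)\}$ is closed, so the distance from the path to $\Gamma A^*(q)$ is locally bounded away from zero on $U$. Choose a positive continuous function $\delta$ on $U$ which is smaller than this distance, than $\ell$ and than $1$. For $q\in U$ let $v^2$ be the sum of all $\Gamma$-translates of the time-dependent field
$$\beta\big(|x-B_\lambda(q)|/\delta(q)\big)\,\partial_\lambda b_\lambda(q),\qquad0\le\lambda\le1.$$
For $q\notin U$ let $v^2=0$. The time-one map of $v^2$ fixes $A^*$ and takes $B^\circ$ to $B^*$.

\medskip
4) \emph{The homeomorphism of the source.} Put
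$$\chi_{s,r}(x)=\beta\Big(|r|e^{|x|^2}+\sum_i|s_i|e^{|g_i(x)|^2}\Big).$$
Let $\phi_{y,s,r}:X\to X$ be the time-one map of $\chi_{s,r}v^1$ followed by that of $\chi_{s,r}v^2$. On a slice with fixed $\nu,\tau$, each of these fields is the translate of a bounded smooth field by a single element of $\Gamma$. So the flows exist, and $\phi_{y,s,r}$ is a bijection.

The point $\phi_{y,s,r}(x)$ depends continuously on $(y,s,r,x)$. For the first flow, and for the second one over $U$, this is the continuous dependence of solutions on parameters. Now let $q\to q_0\notin U$, with $x$ bounded. If the second flow moves $x$, then $x$ and its image lie in the translate, by some $\gamma\in\Gamma$, of the ball with center $B^*(q)$ and radius $2\ell(q)$. Only finitely many $\gamma$ occur, and $\ell(q)\to0$. Hence the displacement tends to zero, as required.

The mapping $\phi_{y,s,r}$ is even in $r$. Since $\chi_{\sigma\be_i,0}=\chi_{\sigma\be_0,0}\circ g_i$ and $v^1,v^2$ are $\Gamma$-invariant, we also have
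\begin{equation}\label{axes}
g_i\circ\phi_{y,\sigma\be_i,0}=\phi_{y,\sigma\be_0,0}\circ g_i.
\end{equation}

After the cut-off, the points $A$ and $B$ may fail to reach $A^*$ and $B^*$. Consider the errors
$$\Delta_A(q,r)=A^*(q)-\phi_{y,0,r}(A(q)),\qquad\Delta_B(q,r)=B^*(q)-\phi_{y,0,r}(B(q)).$$
They are vectors in $W$, continuous in $(q,r)$ and even in $r$. For $q$ in a compact set they vanish when $r$ is small. Indeed, the trajectories of $A$ and $B$ in step 3) then stay in a compact set, on which $\chi_{0,r}=1$. Write $|s|=\max|s_i|$. Let $\psi_{y,s,0}={\rm id}$, and for $r\ne0$ let
$$\psi_{y,s,r}(x)=x+\beta(|s|/|r|)\Big(\beta(|\tau|)\Delta_A(q,r)+\big(1-\beta(|\tau|)\big)\Delta_B(q,r)\Big).$$
This is a translation on each slice. By the vanishing just noted, it is continuous in all variables. Define
$$\Phi(y,s,r,x)=\big(h(y),s,r,\psi_{y,s,r}(\phi_{y,s,r}(x))\big).$$
It is a continuous bijection of a Euclidean space, hence a homeomorphism by invariance of domain.

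The mapping $\Phi$ takes the fibers of $F$ onto the fibers of $F'$. This is clear for (i), and for (ii) it follows from (\ref{axes}). For $s=0$ the bijection $\psi\circ\phi$ is even in $r$ and takes $A,B$ to $A^*,B^*$, because $|\theta|\ge1$. This settles (iii), and hence (iv).

\medskip
5) \emph{The homeomorphism of the target.} Let $\hat h$ be the homeomorphism of the target of $F$ which acts by $h$ on the component $y$ and fixes the other components. Put $\mu=\max(|s|,|r|)$. We claim:

\smallskip
$(*)$ \emph{If $\mu\to0$ along a sequence of points $p$, and one of the sequences $F(p)$, $F'(\Phi(p))$ is bounded, then $F'(\Phi(p))-\hat h(F(p))\to0$.}
\smallskip

Write $p=(y,s,r,x)$ and $\Phi(p)=(h(y),s,r,x')$. The components (\ref{c1}) of the difference vanish, and $y$ and $r^2\nu$ are bounded. If $\chi_{s,r}(x)\ne0$, then $|g_i(x)|^2\le\log(1/\mu)$ for some $i$. Hence $|x|=O(\Lambda)$, where $\Lambda=(\log(1/\mu))^d$. It follows that either $\phi_{y,s,r}$ fixes a point, or both the point and its image are $O(\Lambda)$.

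Suppose that $|s|\le|r|$, so that $\mu=|r|$. Then
$$|\Delta_A|+|\Delta_B|=O\big((1+|\nu|)^d+\Lambda\big)=O(|r|^{-2d}),$$
and so $x'-x=O(|r|^{-2d})$. Thus the difference of the components (\ref{c2}) tends to zero, and both $x$ and $x'$ are $O(|r|^{-2d-2})$. By the choice of $D$, the components (\ref{c3}) and (\ref{c4}) tend to zero for both mappings.

Suppose that $|s|>|r|$. Then $\psi={\rm id}$, so either $x'=x$ or both points are $O(\Lambda)$. Hence the differences of the components (\ref{c2}) and (\ref{c3}) tend to zero. In particular $r^{2d+2}x$ and $r^{2d+2}x'$ are both bounded, so (\ref{c4}) tends to zero for both mappings. This proves $(*)$.

Let $Z,Z'$ be the closures of the images of $F,F'$. Let $L$ be the linear subspace of the target on which the components $\sigma$, $r^2$ and all $s_is_j$ vanish. Then $F^{-1}(L)=\{\mu=0\}$. We have
$$s_j^2=s_j\sigma-\sum_{i\ne j}s_is_j,\qquad s_j^{D+1}g_j(x)=s_j\sum_is_i^Dg_i(x)-\sum_{i\ne j}s_i^Ds_jg_i(x).$$
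So if $F(p)$ is bounded, then so are $y$, $s$, $r$, $r^{2d+2}x$ and all $s_j^{D+1}g_j(x)$. Consequently $F$ is proper over the complement of $L$, and $F:\{\mu>0\}\to Z\setminus L$ is a surjective quotient map. The same holds for $F'$. Therefore $\Phi$ induces a homeomorphism $\Psi:Z\setminus L\to Z'\setminus L$.

Put $\Psi=\hat h$ on $Z\cap L$. Every point of $Z\cap L$ is a limit of points $F(p)$ with $\mu>0$, and $\mu\to0$ along any such sequence. By $(*)$, the mapping $\Psi$ takes $Z\cap L$ into $Z'\cap L$ and is continuous there. In the same way $(*)$ shows that $\Psi^{-1}$ extends continuously by $\hat h^{-1}$. Thus $\Psi:Z\to Z'$ is a homeomorphism and $\Psi\circ F=F'\circ\Phi$. Lemma \ref{klee} gives $F_\ba\sim F_{\ba'}$.
\end{proof}

\section{Compact sets and their finite models}

A hitting set lies in a space of finite dimension, so we first replace arbitrary compact spaces by subsets of a fixed cube.

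Let $K\subset[0,1]^p$, $p\le7$, be non-empty and compact. An \emph{$l$-net} of $K$ is a subset of the grid $\{0,1/l,\dots,1\}^p$ at Hausdorff distance at most $2/l$ from $K$. The \emph{standard} $l$-net consists of all grid points within $2/l$ of $K$. If $(k_j)$ is a sequence in the cube whose set of cluster points is $K$, put
$$K^+=(K\times\{0\})\cup\{(k_j,1/j):j\ge1\}.$$
Unless stated otherwise, $(k_j)$ lists the standard nets one after another. Then $K^+$ is a Borel function of $K$. The following fact is classical; compare \cite{pel}.

\begin{lem}\label{plus}
For any choice of the sequences, every homeomorphism $f:K\to K'$ extends to a homeomorphism $K^+\to K'^+$. Conversely, $K^+\cong K'^+$ implies $K\cong K'$.
\end{lem}

\begin{proof}
Replacing each $k_j$ by a nearest point of $K$ changes $K^+$ by a homeomorphism fixing $K$, and likewise for $K'$. After this, both sequences $f(k_j)$ and $k'_j$ lie in $K'$ and cluster at each of its points. At step $i$, match the first unmatched term of each sequence with an unmatched term of the other at distance less than $1/i$. The resulting bijection extends $f$ continuously. For the converse, note that $K$ is the set of non-isolated points of $K^+$.
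\end{proof}

Let $C$ be the Cantor set. By a partition we mean a finite partition into non-empty clopen sets. The next notion is an analogue of Milutin's averaging operators, with the maximum in place of the sum.

\begin{defi}
A \emph{weight} on a compact metric space $X$ assigns to each non-empty clopen set $U\subset C$ a continuous function $\rho_U:X\to\R$, so that $\rho_C=0$ and $\rho_{U\cup V}=\max(\rho_U,\rho_V)$. It is \emph{rich} if, whenever $\rho_U=\max(f_1,\dots,f_k)$ with continuous $f_i$ and $\epsilon>0$, there is a partition $U=U_1\sqcup\dots\sqcup U_k$ with $\|\rho_{U_i}-f_i\|<\epsilon$ in the supremum norm.
\end{defi}

Put $M=C\times[-\infty,\infty]$. Given a weight and a point $q\in X$, consider the compact set
$$V_\rho(q)=\{(c,v)\in M:\ v\le\rho_U(q)\text{ for all }U\ni c\}.$$

\begin{lem}\label{rich}
{\rm a)} There is a rich weight on $Q$. Its restriction to any non-empty closed subset is rich.

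{\rm b)} If $\rho$ is rich, then $q\mapsto V_\rho(q)$ is continuous in the Hausdorff metric, and each $V_\rho(q)$ contains a point which lies in no other $V_\rho(q')$.

{\rm c)} If $\rho,\rho'$ are rich weights on $X$, then there is a homeomorphism $g$ of $M$ with $g(V_\rho(q))=V_{\rho'}(q)$ for all $q\in X$.
\end{lem}

\begin{proof}
a) We define $\rho$ on an increasing sequence of finite Boolean algebras, starting from the two-element algebra. Suppose that $U$ is already present and $\rho_U=\max(f_1,\dots,f_k)$. Cut each atom $V\subset U$ into new atoms $V_1,\dots,V_k$, and put $\rho_{V_i}=\min(f_i,\rho_V)$. This is consistent with the old values, and $U_i=\bigcup_VV_i$ has $\rho_{U_i}=f_i$. In countably many steps we can do this for every $U$ which ever appears, every $k$, and a dense set of tuples $(f_i)$ with maximum $\rho_U$. The union of the algebras is countable and atomless, so it is the algebra of clopen subsets of $C$.

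Now let $X\subset Q$ be closed and $\rho_U|_X=\max f_i$. Extend the $f_i$ continuously to $Q$ and add $\rho_U-\max_jf_j$ to each of them. Their maximum becomes $\rho_U$ on all of $Q$, and they do not change on $X$. Hence the restriction is rich.

b) Every partition of $U$ has a member $V$ with $\rho_V(q)=\rho_U(q)$. Subdividing repeatedly, with diameters tending to zero, we obtain
\begin{equation}\label{top}
\max\{v:(c,v)\in V_\rho(q),\ c\in U\}=\rho_U(q).
\end{equation}
So $V_\rho(q)$ is approximated, uniformly in $q$, by the sets $\bigcup_UU\times[-\infty,\rho_U(q)]$, where $U$ runs through a fine partition. This gives continuity.

Fix $q_0$. For every $\lambda>0$ we have $\rho_U=\max(\rho_U-\lambda\operatorname{dist}(\cdot,q_0),\rho_U)$. By richness there are clopen sets $U_1\supset U_2\supset\cdots$ such that $\rho_{U_k}(q_0)>-1$, and $\rho_{U_k}(q)<-1$ whenever $\operatorname{dist}(q,q_0)\ge1/k$. By (\ref{top}) and compactness, $V_\rho(q_0)$ contains a point $(c,-1)$ with $c\in\bigcap U_k$. This point lies in no other $V_\rho(q)$.

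c) An \emph{$\epsilon$-matching} consists of two partitions $(U_i)$, $(U'_i)$ of $C$ and real numbers $\lambda_i$ with $\|\rho'_{U'_i}-\rho_{U_i}-\lambda_i\|<\epsilon$. The trivial partitions, with $\lambda=0$, form a $1$-matching. A triple $(U,U',\lambda)$ of an $\epsilon$-matching can be refined in two ways.

First, let $U=\bigsqcup V_j$ be any partition. The functions $\rho_{V_j}+\rho'_{U'}-\rho_U$ have maximum $\rho'_{U'}$. By richness we can partition $U'$ so that we still have an $\epsilon$-matching, with the same constant $\lambda$. The same works with the two sides exchanged.

Second, put $f=\rho_U$ and $f'=\rho'_{U'}-\lambda$. Since $\|f-f'\|<\epsilon$, we have
$$\rho_U=\max(f,\ f'-\epsilon),\qquad\rho'_{U'}=\max(f+\lambda-\epsilon,\ f'+\lambda).$$
Cut each of $U,U'$ into two parts according to these formulas, with errors less than $\epsilon/4$. With the constants $\lambda-\epsilon$ and $\lambda+\epsilon$ we get an $\epsilon/2$-matching.

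Alternating these operations, we obtain successively finer $2^{-k}$-matchings whose meshes tend to zero on both sides. They define a homeomorphism $\sigma$ of $C$. Their constants form locally constant functions which converge uniformly to a continuous function $\lambda:C\to\R$. For all $c$ and $q$,
$$\inf_{U'\ni\sigma(c)}\rho'_{U'}(q)=\inf_{U\ni c}\rho_U(q)+\lambda(c).$$
Take $g(c,v)=(\sigma(c),v+\lambda(c))$.
\end{proof}

Let $\mathcal K$ be the family of infinite compact subsets of $[0,1]^7$ in which the isolated points are dense.

\begin{lem}\label{cube}
There is a Borel mapping $X\mapsto K_X\in\mathcal K$ on the non-empty closed subsets of $Q$ such that $X\cong X'$ if and only if $K_X\cong K_{X'}$.
\end{lem}

\begin{proof}
Fix a rich weight $\rho$ on $Q$, write $V=V_\rho$, and embed $M$ in $[0,1]^2$. The compact symmetric relation
$$R_X=\bigcup_{q\in X}V(q)\times V(q)\subset[0,1]^4$$
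depends continuously on $X$. Let $J_X\subset[0,1]^6$ be the image of $R_X^+\times[0,1]$ under
\begin{equation}\label{join}
(p,p',\iota,\lambda)\mapsto\big((1-\lambda)p,\lambda p',\iota,\lambda\big),
\end{equation}
and put $K_X=J_X^+$. By Lemma \ref{plus} it suffices to show that $X\cong X'$ if and only if $J_X\cong J_{X'}$.

Let $f:X\to X'$ be a homeomorphism. Lemma \ref{rich} c), applied to $\rho|_X$ and $\rho\circ f$, gives a homeomorphism $g$ of $M$ with $(g\times g)(R_X)=R_{X'}$. Extend $g\times g$ to $R_X^+$ and multiply by the identity of $[0,1]$. The result respects the identifications made by (\ref{join}), so $J_X\cong J_{X'}$.

Conversely, the open connected components of $J_X$ are exactly the segments at the levels $\iota=1/j$. Consider the sequence of their unordered pairs of endpoints. Its cluster points are the pairs $\{(p,0,0,0),(0,p',0,1)\}$ with $(p,p')\in R_X$. These are the edges of a bipartite graph on two copies of $M_X=\bigcup_{q\in X}V(q)$. The graph is connected, since a point $(c,-\infty)$ is adjacent to the whole opposite side. A homeomorphism $J_X\to J_{X'}$ induces an isomorphism of the graphs, so it preserves or exchanges the two sides. As the relations are symmetric, in both cases we get homeomorphisms $g_1,g_2:M_X\to M_{X'}$ with $(g_1\times g_2)(R_X)=R_{X'}$.

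Each section $\{p':(p,p')\in R_X\}$ is a union of sets $V(q)$. By Lemma \ref{rich} b), each $V(q)$ with $q\in X$ is itself a section, and none of them contains another. So they are exactly the minimal non-empty sections, and in the Hausdorff metric they form a copy of $X$. The homeomorphism $g_2$ carries this copy onto the copy of $X'$.
\end{proof}

We now pass to finite sets. For $K\in\mathcal K$ let
$$\Con K=\{\lambda(k,1):k\in K,\ 0\le\lambda\le1\}\subset\R^8.$$
We regard $\R^8$ as a subspace of the first factor of $Y_0=\C^8\times\C^{12}$.

Let $G$ be an $l$-net in $[0,1]^7$ and put $B=(l+1)^7$. We form a list $\Sigma_l(G)$ of $3B^l$ points of $\R^8$, divided into layers $0,\dots,l$. For $j<l$, layer $j$ contains each point $(1-j/l)(a,1)$, $a\in G$, exactly $B^j$ times. Layer $l$ consists of copies of the origin; there are at least $B^l$ of them. The rapid growth of the layers will let us match two lists whatever the sizes of the nets are, in the spirit of K.~Whyte's theorem on non-amenable spaces \cite{why}.

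\begin{defi}
A finite set $T\subset Y_0$ is a \emph{model} of the list $\Sigma_l(G)=(\sigma_i)$ if it contains distinct points $p_i$ with $|p_i-\sigma_i|<1/l$, and all its other points have norm greater than $l$. We call the $p_i$ \emph{near} and the other points \emph{far}. If $G$ is an $l$-net of $K$, we say that $T$ is an \emph{$l$-model} of $K$.
\end{defi}

\begin{lem}\label{models}
Let $K,K'\in\mathcal K$, let $\epsilon_j\to0$ be distinct positive numbers, and let $l_j\to\infty$. Let $T_j,T'_j\subset Y_0$ be finite sets with $\#T_j=\#T'_j$ for all $j$. Assume that for large $j$ they are $l_j$-models of $K$ and $K'$ respectively. Put $S=\bigcup\{\epsilon_j\}\times T_j$ and $S'=\bigcup\{\epsilon_j\}\times T'_j$.

{\rm a)} If $K\cong K'$, then some homeomorphism $h$ of $\C\times Y_0$ with $h(0)=0$ takes $\{\epsilon_j\}\times T_j$ onto $\{\epsilon_j\}\times T'_j$ for all $j$.

{\rm b)} If $\overline S\setminus S\cong\overline{S'}\setminus S'$, then $K\cong K'$.
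\end{lem}

\begin{proof}
a) Let $f:K\to K'$ be a homeomorphism. By Lemma \ref{klee}, the induced mapping of cones extends to a homeomorphism $g$ of $Y_0$.

Let $G,G'$ be $l$-nets of $K,K'$. Call $a\in G$ and $a'\in G'$ \emph{related} if $|a-k|\le2/l$ and $|a'-f(k)|\le2/l$ for some $k\in K$. Every point of either net is related to some point of the other. We match the two lists in steps $i=0,\dots,l-1$. At step $i$, each still unmatched entry of layer $i$, in either list, is matched with an entry of layer $i+1$ of the other list which lies over a related point (or with a copy of the origin, if $i=l-1$). This is possible, because layer $i$ has at most $B^{i+1}$ entries, while each point of layer $i+1$ has at least $B^{i+1}$ unused copies. At the end, equally many copies of the origin remain in the two lists, and we match them. Each matched pair $(\sigma,\sigma')$ lies within $O(1/l)$ of the graph of $g|_{\Con K}$. Hence $|g(\sigma)-\sigma'|\to0$ uniformly as $l\to\infty$.

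For large $j$ we therefore have a bijection from the $g$-images of the near points of $T_j$ to the near points of $T'_j$, with displacements tending uniformly to zero. It is realized by an isotopy of $Y_0$ which is supported in a fixed ball and whose displacements also tend to zero. To see this, pass through a generic nearby configuration. In each of the two stages the points then travel along short disjoint segments, and we push them inside thin disjoint neighborhoods of these segments.

The $g$-images of the far points of $T_j$ and the far points of $T'_j$ are equal in number. They lie outside a closed ball whose radius tends to infinity. The complement of this ball is a connected manifold of dimension greater than one, so an isotopy supported in it takes the first set onto the second.

Combining the two, we get isotopies $\psi_j^\lambda$, $0\le\lambda\le1$, with $\psi_j^0={\rm id}$ and $\psi^1_j(g(T_j))=T'_j$. They tend to the identity uniformly in $\lambda$ and on compact sets. For the finitely many remaining $j$, take any isotopies with $\psi_j^0={\rm id}$ and $\psi^1_j(g(T_j))=T'_j$. Choose continuous functions $\lambda_j:\C\to[0,1]$ with $\lambda_j(\epsilon_j)=1$, supported in disjoint discs around the $\epsilon_j$ of radii less than $\epsilon_j/2$. Put $h(\epsilon,p)=(\epsilon,\psi_j^{\lambda_j(\epsilon)}(g(p)))$ over the $j$-th disc, and $h(\epsilon,p)=(\epsilon,g(p))$ elsewhere. This is a continuous bijection, hence a homeomorphism.

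b) By the definition of a model, $\overline S\setminus S=\{0\}\times\Con K$. Call $p\in\Con K$ an \emph{end} if it has a neighborhood homeomorphic to $[0,1)$, with $p$ corresponding to $0$. The vertex is not an end, because its punctured neighborhoods are disconnected. If $k$ is not isolated and $\lambda>0$, then small neighborhoods of $\lambda(k,1)$ are disconnected, because isolated points accumulate at $k$. So the ends are the points $(k,1)$ with $k$ isolated. The closure of this set is a copy of $K$.
\end{proof}

\section{Main result}

It remains to find a single system whose hitting sets consist of models of any given $K\in\mathcal K$.

Let $\Omega=\{-9,\dots,9\}$ and $\pi(u)=L\prod_{\omega\in\Omega}(u-\omega)$. Choose $\eta\in(0,1/2)$ and then the integer $L$ so that $|\pi'|\ge40/\eta$ on all intervals $[\omega-\eta,\omega+\eta]$. Define polynomials $u_j(t)$ by
\begin{equation}\label{henon}
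u_0=0,\qquad u_1=t,\qquad u_{j+1}-2u_j+u_{j-1}=\pi(u_j).
\end{equation}
The next lemma is the usual coding of a horseshoe, by the contraction argument of \cite{a-a}.

\begin{lem}\label{shoe}
For every sequence $\omega=(\omega_j)_{j\ge1}$ in $\Omega$ there is a unique real number $t=t_\omega$ such that $|u_j(t)-\omega_j|\le\eta$ for all $j\ge1$. It depends continuously on $\omega$. If $I$ is a finite interval of integers greater than $1$, and $\omega_{j-1}=\omega_j=\omega_{j+1}$ for all but $k$ indices $j\in I$, then $\sum_{j\in I}|u_j(t)-\omega_j|\le k+1$.
\end{lem}

\begin{proof}
The polynomial $\pi$ has an inverse branch $\varphi_j:[-40,40]\to[\omega_j-\eta,\omega_j+\eta]$, with $\varphi_j(0)=\omega_j$ and Lipschitz constant at most $1/8$. The recursion is equivalent to $u_j=\varphi_j(u_{j+1}-2u_j+u_{j-1})$. The right side defines a contraction of $\prod_j[\omega_j-\eta,\omega_j+\eta]$ in the supremum metric. This gives existence and uniqueness. The function $t_\omega$ is bounded and has a closed graph, so it is continuous.

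Put $d_j=|u_j-\omega_j|$. If the three symbols agree, then $d_j\le(d_{j-1}+2d_j+d_{j+1})/8$. Summing, we get $\sum_Id_j\le k\eta+\eta/4+\frac12\sum_Id_j$, and the last assertion follows.
\end{proof}

Fix a polynomial mapping $c:\C\to\C^9$ with rational coefficients such that $c(0)=0$ and $c(\pm i)=\pm\be_i$ for $i=1,\dots,9$. The matrix
$$A(\alpha)=\begin{pmatrix}1+\alpha&\alpha\\-\alpha/2&(1-\alpha)/2\end{pmatrix}$$
has determinant $1/2$. Let $W=\C^{23}$, with coordinates $(\kappa,\delta,\alpha,u,u',w,w')$, where $w,w'\in\C^9$. Let $H$ fix $\kappa$ and $\delta$, and act on the other coordinates by
\begin{gather*}
\alpha\mapsto\alpha+\delta,\qquad(u,u')\mapsto(u',\,2u'-u+\pi(u')),\\
\begin{pmatrix}w\\w'\end{pmatrix}\mapsto A(\alpha)\begin{pmatrix}w\\w'\end{pmatrix}+\begin{pmatrix}c(u')\\0\end{pmatrix}.
\end{gather*}
This is a polynomial automorphism. Take $N=\C$, $\theta(\nu)=(\nu^6,\nu)$ and $Y=\C\times Y_0$. Write $y=(\epsilon,x,z,\xi)$, where $x\in\C^8$, $z\in\C$ and $\xi=(\xi_1,\xi_2,\xi_3)\in\C\times\C\times\C^9$. The marking $\ba_t=(a_t,b)$ is given by
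\begin{align*}
a_t(y,\nu)&=\big(\epsilon\nu^4,\ \epsilon^2,\ \epsilon z-\nu^6\epsilon^2,\ 0,\ t,\ 0,\ 0\big),\\
b(y,\nu)&=\big(1,\ \epsilon^2,\ \epsilon z,\ \nu^8\xi_1,\ \nu^8\xi_2,\ \nu^2(0,x),\ \nu^8\xi_3\big).
\end{align*}

Clearly $S_0(\ba_t)=\emptyset$, and for an integer $\nu\ge1$ we can write
$$S_{\nu}(\ba_t)=S_{-\nu}(\ba_t)=\{\nu^{-4}\}\times T_\nu(t).$$
To describe $T_\nu(t)$, put $\epsilon=\nu^{-4}$, $\alpha_i=\epsilon z-i\epsilon^2$ and $\Pi_i=A(\alpha_1)\cdots A(\alpha_i)$, with $\Pi_0$ the identity. The last two coordinates of $H^{\nu^6}(a_t)$ are
\begin{equation}\label{sum}
\begin{pmatrix}w\\w'\end{pmatrix}=\sum_{i=0}^{\nu^6-1}\Pi_i\begin{pmatrix}c(u_{\nu^6-i}(t))\\0\end{pmatrix}.
\end{equation}
Write $\nu^{-2}w=(P_\nu(t,z),Q_\nu(t,z))\in\C\times\C^8$. Then $T_\nu(t)$ is given by
\begin{equation}\label{T}
P_\nu(t,z)=0,\qquad x=Q_\nu(t,z),\qquad\xi=\nu^{-8}\big(u_{\nu^6}(t),u_{\nu^6+1}(t),w'\big).
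\end{equation}
So it has one point for each distinct root of $P_\nu(t,\cdot)$.

\begin{lem}\label{count}
For fixed $\nu$, the number $\#T_\nu(t)$ is finite and is the same for all transcendental $t$. Near a transcendental $t$ this number is constant, and the points of $T_\nu(t)$ vary continuously.
\end{lem}

\begin{proof}
We have $\deg u_j=19^{j-1}$ for $j\ge 1$. So the term $i=0$ in (\ref{sum}) contributes to $P_\nu$ a higher power of $t$ than any other term. Hence $P_\nu$ is a non-zero element of $\Q[t,z]$. Outside a finite set of algebraic values of $t$, its degree in $z$ and its number of distinct roots are constant.
\end{proof}

\begin{lem}\label{euler}
Fix $R,s_0>0$. Let $\nu$ be large, $|z|\le R$, $0\le i<\nu^6$ and $s=i\epsilon$. Then all entries of $\Pi_i$ have modulus at most $\exp(\frac32Rs-\frac14s^2)$. For $s\le s_0$, the upper left entry is $e^{sz-s^2/2}+O(\epsilon)$, uniformly in $z$ and $i$.
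\end{lem}

\begin{proof}
We have $|\alpha_i|\le\epsilon R+\nu^{-2}\le1/10$. Use the operator norm given by the largest column sum of moduli. Then
$$\|A(\alpha_i)\|=|1+\alpha_i|+\tfrac12|\alpha_i|\le1+\tfrac32\epsilon R-\tfrac12i\epsilon^2,$$
and multiplication gives the first estimate. Let $(E_i,E'_i)$ be the first row of $\Pi_i$. Then $(E_0,E'_0)=(1,0)$ and
$$E_i=(1+\alpha_i)E_{i-1}-\tfrac12\alpha_iE'_{i-1},\qquad E'_i=\alpha_iE_{i-1}+\tfrac12(1-\alpha_i)E'_{i-1}.$$
For $s\le s_0$ we have $\alpha_i=\epsilon(z-s)=O(\epsilon)$, so the second equation gives $E'_i=O(\epsilon)$. The first becomes $E_i=(1+\epsilon(z-s))E_{i-1}+O(\epsilon^2)$. This is Euler's scheme for the equation $dE/ds=(z-s)E$, with an error $O(\epsilon^2)$ in each of $O(1/\epsilon)$ steps. The second estimate follows.
\end{proof}

Let $I_\nu$ be the set of integers $j$ with $(\nu-1)^6<j<\nu^6$.

\begin{lem}\label{word}
Let $G$ be an $l$-net in $[0,1]^7$. For every sufficiently large $\nu$ there is a word in $\Omega^{I_\nu}$ such that $T_\nu(t_\omega)$ is a model of $\Sigma_l(G)$ for every sequence $\omega$ which agrees with this word on $I_\nu$.
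\end{lem}

\begin{proof}
Let $\Sigma_l(G)=(\sigma_i)$, and choose distinct real numbers $z_i$ with $|z_i|<1/(2l)$. Let $f=(f_0,f_1):\C\to\C\times\C^8$ be a polynomial mapping with real coefficients such that $f_0=\prod(z-z_i)$ and $f_1(z_i)=\sigma_i$. Put $R=l+1$.

Suppose that $(P_\nu,Q_\nu)$ is close enough to $f$ on the disc $|z|\le R$. By Rouch\'e's theorem, $P_\nu$ has one root near each $z_i$ and no other roots with $|z|\le l$. On this disc $\xi=O(\nu^{-2})$, uniformly in $\omega$, by (\ref{sum}), (\ref{T}) and Lemma \ref{euler}. So for large $\nu$ the set $T_\nu(t_\omega)$ is a model of the list. It therefore suffices to approximate $f$ on $|z|\le R$ with a given accuracy.

We have $z^p=\lim_{s\to0^+}e^{sz}((e^{sz}-1)/s)^p$. Hence $f$ can be approximated by a finite sum
$$\tilde f(z)=\sum_k\lambda_k\,c(\omega^{(k)})\,e^{s_kz-s_k^2/2},\qquad\lambda_k>0,\quad s_k>0,\quad\omega^{(k)}\in\Omega.$$
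After a small change the $s_k$ are distinct. Define the word by
$$\omega_{\nu^6-i}=\omega^{(k)}\quad\text{for}\quad s_k\nu^4\le i<s_k\nu^4+\lambda_k\nu^2,$$
and put $0$ at the other places of $I_\nu$. For large $\nu$ these blocks are disjoint and lie in the range $0<i<\nu^5$. Throughout this range $\nu^6-i\in I_\nu$.

By (\ref{sum}) we have $(P_\nu,Q_\nu)=\nu^{-2}\sum_iE_i\,c(u_{\nu^6-i})$. For $i\ge\nu^5$ we have $s\ge\nu$, so by Lemma \ref{euler} the sum of these terms tends to zero. The term $i=0$ contributes $O(\nu^{-2})$. In the remaining terms, replace $c(u_j)$ by $c(\omega_j)$. The $E_i$ are bounded, and the word changes its symbol a bounded number of times. So by Lemma \ref{shoe} the total error is $O(\nu^{-2})$. Finally, the $k$-th block has $\lambda_k\nu^2+O(1)$ terms, and on it $s=s_k+O(\nu^{-2})$. Lemma \ref{euler} now gives $(P_\nu,Q_\nu)\to\tilde f$, uniformly in $|z|\le R$ and in the symbols outside $I_\nu$.
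\end{proof}

The last ingredient is the reduction of degree of H.~Bass, E.~Connell and D.~Wright \cite{bcw}.

\begin{lem}\label{cubic}
For all $n,m,k$ there are a number $i$ and an affine mapping $P(n,m,k)\to P(n+i,m+i,3)$, defined over $\Z$, such that the image of $F$ differs from $F\times{\rm id}_{\C^i}$ by polynomial automorphisms of the source and the target. The automorphism of the source does not depend on $F$.
\end{lem}

\begin{proof}
Write a term of degree at least four in some component as $\lambda M_1M_2$, where $M_1,M_2$ are monomials of degree at least two. Add variables $v_1,v_2$ and components $v_1+M_1$, $v_2+M_2$. Then subtract $\lambda(v_1+M_1)(v_2+M_2)$ from the given component. The term disappears, and all new terms have smaller degree. Apply this repeatedly to the mapping with indeterminate coefficients, starting from the highest degree.
\end{proof}

\begin{theo}\label{main}
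There are numbers $n_0,m_0$ with the following property. For all $n\ge n_0$ and $m\ge m_0$ there are a family $f_t\in P(n,m,3)$ with coefficients in $\Z[t]$, and a Borel function $X\mapsto t(X)\in\R$ on the non-empty closed subsets of the Hilbert cube, such that
$$f_{t(X)}\sim f_{t(X')}\iff X\cong X'.$$
For $(n,m)=(n_0,m_0)$ all the mappings $f_t$ are generically injective.
\end{theo}

\begin{proof}
For each $l$ there are only finitely many $l$-nets in $[0,1]^7$. So we can choose $\nu_1<\nu_2<\cdots$ such that Lemma \ref{word} applies to all $l$-nets and all $\nu\ge\nu_l$. Fix the words which it provides. For $\nu\ge\nu_1$ let $l(\nu)=\max\{l:\nu_l\le\nu\}$. Let $\vartheta_1,\vartheta_2,\dots$ be the real algebraic numbers.

Given $X$, take $K_X$ from Lemma \ref{cube} and define a sequence $\omega$ as follows. On $I_\nu$ with $\nu\ge\nu_1$, use the word for the standard $l(\nu)$-net of $K_X$. On $I_\nu$ with $\nu<\nu_1$, use zeros. At the place $\nu^6$, use the least symbol whose distance from $u_{\nu^6}(\vartheta_\nu)$ exceeds $\eta$. Put $t(X)=t_\omega$.

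Each symbol is a Borel function of $X$, hence so is $t(X)$. The symbol at the place $\nu^6$ ensures that $t(X)\ne\vartheta_\nu$, so $t(X)$ is transcendental. By Lemma \ref{count}, the number $\#T_\nu(t(X))$ is finite and independent of $X$. By Lemma \ref{word}, the set $T_\nu(t(X))$ is an $l(\nu)$-model of $K_X$ for $\nu\ge\nu_1$. Thus Lemma \ref{models} applies to the hitting sets of $\ba_{t(X)}$ and $\ba_{t(X')}$.

Let $F_t=F_{\ba_t}$ be the family from Theorem \ref{hit}. If $X\cong X'$, then $K_X\cong K_{X'}$, and Lemma \ref{models} a) together with Theorem \ref{hit} a) gives $F_{t(X)}\sim F_{t(X')}$. Conversely, suppose that these two mappings have equivalent trivial extensions of the same type. Then Theorem \ref{hit} b) and Lemma \ref{models} b) give $K_X\cong K_{X'}$, and so $X\cong X'$.

Apply Lemma \ref{cubic} to $F_t$ and clear denominators. This gives the required generically injective family in some $P(n_0,m_0,3)$. For larger $n$ and $m$, add unused variables and zero components. Up to polynomial automorphisms the result is still a trivial extension of $F_t$, so both implications remain valid.
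\end{proof}

\begin{co}\label{complete}
For $n\ge n_0$, $m\ge m_0$ and $k\ge3$, topological equivalence on $P(n,m,k)$ is a complete orbit equivalence relation. It is a complete analytic, hence non-Borel, subset of $P(n,m,k)^2$. It is Borel reducible neither to equality of real numbers nor to isomorphism of countable structures.
\end{co}

\begin{proof}
The relation is a restriction of the orbit relation of the Polish group ${\rm Homeo}(\C^n)\times{\rm Homeo}(\C^m)$, which acts continuously on the space of continuous mappings $\C^n\to\C^m$. Conversely, every orbit equivalence relation is Borel reducible to homeomorphism of compact metric spaces \cite{zie}, and Theorem \ref{main} applies. The other assertions hold for every complete orbit equivalence relation; see \cite{gao}, \cite{hjo}.
\end{proof}

\begin{co}\label{real}
For large $n,m$ and $k\ge3$, the following are also complete orbit equivalence relations: topological equivalence of polynomial mappings $\R^n\to\R^m$ of degree at most $k$, and topological conjugacy on $P(n,n,k)$.
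\end{co}

\begin{proof}
The upper bounds are as above. In the real case, regard $f_t$ as a real mapping and take a trivial extension.

For conjugacy, note that the homeomorphism $\Phi$ from Theorem \ref{hit} fixes $(y,s,r,x)=(0,\be_0,0,0)$ whenever $h(0)=0$. So there is a point $p_0$ such that $X\cong X'$ implies $\Psi\circ f_{t(X)}=f_{t(X')}\circ\Phi$ with $\Phi(p_0)=p_0$. Then $\Phi\times\Psi$ conjugates the corresponding self-mappings $(p,p')\mapsto(p_0,f_t(p))$. Conversely, up to a translation these self-mappings are trivial extensions of $f_t$, so their conjugacy implies $X\cong X'$.
\end{proof}

\section{Mappings with integer coefficients}

The parameters in Theorem \ref{main} are transcendental. Here we show that the problem keeps its full difficulty for mappings given by finitely many integers. A set of natural numbers is $\Sigma^1_1$ if it is defined by one existential quantifier over real numbers followed by an arithmetical condition. It is \emph{$\Sigma^1_1$-complete} if, in addition, every $\Sigma^1_1$ set is its preimage under a computable function.

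We use two known theorems. By S.~Goncharov and J.~Knight \cite{g-k}, for every $\Sigma^1_1$ set $\mathcal S$ there is a uniformly computable sequence of pairs of Boolean algebras $(\mathcal B_e,\mathcal B'_e)$ such that the two algebras are isomorphic if and only if $e\in\mathcal S$. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat}, every computably enumerable subset of $\Z^p$ is a projection of the set of integer zeros of an integer polynomial.

\begin{theo}\label{arith}
There are numbers $n_1,m_1$ such that, for all $n\ge n_1$ and $m\ge m_1$, the set of pairs of topologically equivalent mappings in $P(n,m,3)$ with integer coefficients is $\Sigma^1_1$-complete.
\end{theo}

\begin{proof}
Two homeomorphisms and their inverses are coded by their values at rational points. The conditions for such a code to define an equivalence are arithmetical. Hence the set is $\Sigma^1_1$.

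Fix a $\Sigma^1_1$-complete set $\mathcal S$, and algebras $\mathcal B_e,\mathcal B'_e$ as above. The enumeration of $\mathcal B_e$ identifies its Stone space with a closed subset $C_e$ of the middle-third Cantor set. We can decide which intervals of each level meet $C_e$, since this amounts to asking whether an element of $\mathcal B_e$ is non-zero. Form $C_e^+$ from the left endpoints of these intervals, listed level by level, and regard it as a set $K_e\in\mathcal K$. The distance from a rational point to $K_e$ is computable with any accuracy, so we can compute an $l$-net of $K_e$ from $(e,l)$. Define $K'_e$ in the same way. By Stone duality and Lemma \ref{plus},
$$K_e\cong K'_e\iff e\in\mathcal S.$$

Given $e$, we search successively for integers $1\le\nu_1<\nu_2<\cdots$ and rational numbers $t_l,t'_l$ such that $T_{\nu_l}(t_l)$ and $T_{\nu_l}(t'_l)$ have the same finite cardinality and are models of the lists of the two computed $l$-nets. By Tarski's theorem this condition is decidable. Each search terminates. Indeed, for large $\nu_l$ Lemma \ref{word} gives uncountably many suitable parameters for each net, hence transcendental ones. By Lemma \ref{count}, nearby rational numbers then satisfy the condition.

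Write $t_l=p_l/q_l$ and $t'_l=p'_l/q_l$, with the least common denominator $q_l>0$. The tuples $(e,\nu_l,p_l,p'_l,q_l)$, for all $e$ and $l$, form a computably enumerable set. Let it be the projection of the set of integer zeros of a polynomial $\mathcal D(e,\nu,p,p',q,v)$, where $v$ is a tuple of variables.

We modify the system of Section 4, keeping $Y$. The space $N$ now has coordinates $(\nu,p,p',q,v,t,t')$, and
$$\theta=(\nu^6,\nu,p,p',q,v).$$
Replace $W$ by $W\times\C^3$ and $H$ by $H\times{\rm id}$. Put
$$R_e=\big(\mathcal D(e,\nu,p,p',q,v),\ qt-p,\ qt'-p'\big),$$
and consider the two markings
$$\ba^e=\big((a_t,R_e),(b,0)\big),\qquad\tilde\ba^e=\big((a_{t'},R_e),(b,0)\big).$$
Neither the system nor the bound on the degrees depends on $e$. A point of $N$ contributes to either hitting set only if $\theta$ is integral and $R_e=0$ there. In this case $(\nu,t,t')=(\nu_l,t_l,t'_l)$ for some $l$, and every $l$ occurs. The sets contributed by such a point for the two markings are
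$$\{\nu_l^{-4}\}\times T_{\nu_l}(t_l)\quad\text{and}\quad\{\nu_l^{-4}\}\times T_{\nu_l}(t'_l).$$

By Lemma \ref{models} and Theorem \ref{hit}, the trivial extensions of $F_{\ba^e}$ and $F_{\tilde\ba^e}$ of any fixed type are equivalent if and only if $K_e\cong K'_e$. Both mappings have rational coefficients which are polynomials in $e$. Apply Lemma \ref{cubic}, clear denominators, and add unused variables and zero components. We obtain a computable sequence of pairs in $P(n,m,3)$, with integer coefficients, whose $e$-th pair is topologically equivalent exactly when $e\in\mathcal S$.
\end{proof}

\end{document}
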